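\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{teo}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{hyp}[lemma]{Hypothesis}
\theoremstyle{definition}
\newtheorem{oss}[lemma]{Remark}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\db}{\bar\partial}
\DeclareMathOperator{\diag}{diag}

\title{The white noise limit of the focusing NLS equation\\ with rapidly oscillating random initial conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a box-shaped initial condition perturbed by a rapidly oscillating noise, Fedrizzi proved that the Jost functions of the focusing nonlinear Schr\"odinger equation converge to the solution of a stochastic differential equation. We determine the limit of the solution of the Schr\"odinger equation itself. It fails to converge, but after multiplication by an explicit deterministic phase, which diverges logarithmically, it converges in law with all its derivatives for positive times. The limit is a smooth solution which takes the white noise as its initial value in an explicit renormalized sense. Its solitons are exactly those predicted by the stochastic differential equation. The noise may have any amplitude.
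\end{abstract}

\section{Introduction}

Our purpose is to describe, as $\eps\to0$, the solution $U^\eps$ of the focusing nonlinear Schr\"odinger (NLS) equation on the line,
\begin{equation}\label{NLS}
\partial_tU+\frac i2\,\partial_x^2U+i|U|^2U=0,
\end{equation}
with the initial condition
\begin{equation}\label{IC}
U_0^\eps(x)=\Big(q+\frac\sigma\eps\,\nu(x/\eps^2)\Big)\mathbf 1_{[0,R]}(x).
\end{equation}
Here $\nu$ is a centered stationary process with integrated covariance $\alpha$, and we set $\lambda=\alpha\sigma^2$. In fiber optics, \eqref{IC} represents a pulse emitted by a noisy source.

Fedrizzi \cite{Fe} studied this problem with the inverse scattering transform (IST). His main result, \cite[Theorem 3.2]{Fe}, says that for a real, bounded Markov process $\nu$ the Jost functions of $U_0^\eps$ converge in law, as $\mathcal C^1$ functions of the parameters, to the solution of a stochastic differential equation (SDE). Formally, this SDE is the spectral problem of the potential $U_0=(q+\sigma\dot W)\mathbf 1_{[0,R]}$, where $W$ is a Brownian motion of variance $2\alpha$. This is a result on the direct transform. It does not say whether $U^\eps$ converges, whether \eqref{NLS} has a solution starting from $U_0$, or whether the eigenvalues given by the SDE are the solitons of such a solution.

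We answer these three questions in Theorem \ref{main}, under the same hypothesis and also for complex noise. The solutions $U^\eps$ do not converge, but there is an explicit constant $\gamma_\nu$ such that
\[
\exp\Big(\frac{4i\lambda R}{\pi}\log\frac1\eps+i\gamma_\nu\Big)\,U^\eps\ \longrightarrow\ U
\qquad\text{in law in }\mathcal C^\infty((0,\infty)\times\R),
\]
jointly with the Jost functions. The limit solves \eqref{NLS} classically, and almost surely
\[
\exp\Big(-\frac{2i\lambda}{\pi}\int_0^R\log\frac{|x-y|}{2t}\,\dd y\Big)\,U(t,x)\ \longrightarrow\ U_0
\qquad\text{in }\mathcal D'(\R)\text{ as }t\downarrow0 .
\]
For large times, $U$ resolves along every ray into the solitons given by the SDE.

The datum $U_0$ belongs to $H^s$ only for $s<-1/2$. It is therefore outside the sharp range $s>-1/2$ in which Harrop-Griffiths, Killip and Vi\c san \cite{HKV} proved well-posedness. Logarithmic phases are known for other singular data: see Kenig, Ponce and Vega \cite{KPV} for a Dirac mass, and \cite{BV,BLTV} for sums of Dirac masses. For white noise, Deya \cite{De} has recently obtained the convergence of the Galerkin approximations of the Wick-ordered defocusing equation on the circle. The spectral problem with noise is studied further in \cite{KM,MG}. To our knowledge, none of the three questions above had been answered.

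The gauge transformation used in Section \ref{sec:det} is that of Zakharov and Takhtajan \cite{ZT}. Our reconstruction formula is a trace formula in the spirit of Deift and Trubowitz \cite{DT}, combined with the deformations of Deift and Zhou \cite{DZ} in the $\db$ form of \cite{DM}. The long-time analysis of \eqref{NLS} for generic regular, decaying data is due to Borghese, Jenkins and McLaughlin \cite{BJM}.

Section \ref{sec:det} treats the deterministic problem. The main theorem is stated in Section \ref{sec:lim}, where the convergence is proved. Sections \ref{sec:short} and \ref{sec:long} deal with short and long times. Some comments are given in the last section, and two technical lemmas are proved in the Appendix.

\section{Scattering and reconstruction in the deterministic problem}\label{sec:det}

We write $\zeta=\xi+i\eta$, $\C^+=\{\eta>0\}$ and $f^*(\zeta)=\overline{f(\bar\zeta)}$. The area measure is $\dd^2\zeta$, and $\|\cdot\|$ is the operator norm. Set
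\[
J=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
Q[u]=\begin{pmatrix}0&iu\\ i\bar u&0\end{pmatrix},\qquad
Z^\sharp=\begin{pmatrix}Z_{22}^*&-Z_{21}^*\\-Z_{12}^*&Z_{11}^*\end{pmatrix}.
\]
A matrix function is \emph{$\sharp$-invariant} if $Z^\sharp=Z$. In that case $\|Z(\bar\zeta)\|=\|Z(\zeta)\|$, and if also $\det Z=1$, then $Z\in SU(2)$ on the real axis. We denote by $\mathcal O$ the space of entire matrix functions, with locally uniform convergence, and put $\mathcal C^\infty_+=\mathcal C^\infty((0,\infty)\times\R)$. For $u\in L^2$, $U[u]$ is the global solution of \eqref{NLS} with datum $u$. It depends continuously on $u$ in $\mathcal C^0([0,t];L^2)$ for every $t$ \cite{Ts}.

\subsection{The direct problem}

For $u\in L^2$ supported in $[0,R]$, let $T$ solve the Zakharov--Shabat problem
\[
\partial_xT=(-i\zeta J+Q[u])T,\qquad T(0,\zeta)=I .
\]
Its first column is the Jost function considered in \cite{Fe}. With $G=G[u]:=T(\cdot,0)$ we have
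\begin{equation}\label{gauge}
\partial_x(G^{-1}T)=-i\zeta\,(G^{-1}JG)\,G^{-1}T .
\end{equation}
Let $\mathcal G$ be the closure of $\{G[u]:u\in\mathcal C_c^\infty(0,R)\}$ in $\mathcal C^0([0,R];SU(2))$. It contains $G[u]$ for all $u\in L^2(0,R)$. Paths are extended by constants outside $[0,R]$. Equation \eqref{gauge} defines a $\sharp$-invariant $T$ of determinant one for every $G\in\mathcal G$. By Gronwall's inequality, $G\mapsto T$ is continuous from $\mathcal G$ to $\mathcal C^0([0,R];\mathcal O)$.

The Jost coefficients $a,b$ and the matrix $K$ are defined by
\[
S=e^{i\zeta RJ}T(R,\zeta)=\begin{pmatrix}a&-b^*\\ b&a^*\end{pmatrix},\qquad
K=\begin{pmatrix}1&b^*\\0&a\end{pmatrix}.
\]
Since $\|T(R,\zeta)\|\le e^{R|\eta|}$, the functions $a$, $b^*$ and $be^{2i\zeta R}$ are bounded by $1$ on $\C^+$. The next lemma, proved in the Appendix, allows us to divide by $a$.

\begin{lemma}\label{lem:a}
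Let $\mathcal K\subset\mathcal G$ be compact and $G\in\mathcal K$.
\begin{enumerate}
\item[(i)] For each $c>0$, $\log|a(\zeta)|=o(|\zeta|)$ as $\zeta\to\infty$ with $\eta\ge c|\zeta|$, uniformly on $\mathcal K$. For each $L>1$, the map $G\mapsto\int_1^L\log|a(is)|\,\dd s/s$ is continuous on $\mathcal G$.
\item[(ii)] Let $\xi_0\in\R$, and let $Z$ be holomorphic and $\sharp$-invariant in $|\zeta-\xi_0|<2r$, with $\|Z\|\le c\,(r/\eta)^{1/2}/|a|$ for $\eta>0$. Then, with an absolute constant $C$,
\[
\|Z(\zeta)\|\le Cc\Big(\min_{2r\le s\le4r}|a(\xi_0+is)|\Big)^{-C}\qquad\text{for }|\zeta-\xi_0|\le r .
\]
\item[(iii)] Let $O$ be open and invariant under conjugation. The holomorphic $\sharp$-invariant functions on $O$ that satisfy $\|Z\|\le1/|a|$ on $O\cap\C^+$ for some $G\in\mathcal K$ are locally uniformly bounded.
\item[(iv)] An entire $\sharp$-invariant function $H$ with $\det H=1$ and $\|H\|\le C/|a|$ on $\C^+$ is constant.
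\end{enumerate}
\end{lemma}

\subsection{The inverse problem}

With $Q=Q[U]$, equation \eqref{NLS} is the compatibility condition of
\begin{equation}\label{lax}
\partial_x\Psi=(-i\zeta J+Q)\Psi,\qquad
\partial_t\Psi=\Big(i\zeta^2J-\zeta Q-\frac i2J(\partial_xQ-Q^2)\Big)\Psi .
\end{equation}
Put $\theta=t\zeta^2-x\zeta$ and
\[
M=\Psi Ke^{-i\theta J},\qquad M_r=\Psi e^{-i\theta J},\qquad M_l=\Psi S^{-1}e^{-i\theta J}.
\]
Since $aa^*+bb^*=1$, these matrices are related by
\begin{equation}\label{rel}
M_r=M\begin{pmatrix}1&-b^*e^{2i\theta}/a\\0&1/a\end{pmatrix},\qquad
M_l=M\begin{pmatrix}1/a&0\\-be^{-2i\theta}/a&1\end{pmatrix},
\end{equation}
and for $\eta\ge0$ we have
\begin{equation}\label{decay}
|b^*e^{2i\theta}|\le e^{-2\eta(2t\xi-x)},\qquad |be^{-2i\theta}|\le e^{-2\eta(x-R-2t\xi)} .
\end{equation}
Set $\Pi=MJM^{-1}$, and define $\Pi_r,\Pi_l$ from $M_r,M_l$ in the same way. Let $\Sigma_r,\Sigma,\Sigma_l$ be the sectors where $\arg\zeta$ lies in $[0,\frac\pi3]$, $[\frac\pi6,\frac{5\pi}6]$, $[\frac{2\pi}3,\pi]$ respectively. For $v>0$ let $\Lambda_v=\{(t,x):|x|+R+1\le vt\}$.

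We say that a pair $(U,\Psi)$ is \emph{attached to $G\in\mathcal G$} if the following hold.
\begin{enumerate}
\item[(P1)] $U\in\mathcal C_+^\infty$ solves \eqref{NLS}. The matrix $\Psi$ solves \eqref{lax} for $t>0$, is entire and $\sharp$-invariant in $\zeta$, and has determinant one.
\item[(P2)] Both columns of $M$ have norm at most $1$ for $\eta\ge0$.
\item[(P3)] $\Pi_r,\Pi,\Pi_l$ are equal to $J+iQ/\zeta+O(|\zeta|^{-2})$ as $\zeta\to\infty$ in $\Sigma_r,\Sigma,\Sigma_l$ respectively. On each $\Lambda_v$ this expansion is uniform and $U$ is bounded.
\end{enumerate}
As $\det M=a$, (P2) gives $\|M\|\le\sqrt2$ and $\|M^{-1}\|\le\sqrt2/|a|$. By \eqref{rel}, it follows that on $\C^+$
\begin{equation}\label{jumps}
\|\Pi\|\le\frac2{|a|},\qquad \|\Pi_r-\Pi\|\le\frac{4|b^*e^{2i\theta}|}{|a|},\qquad
\|\Pi_l-\Pi\|\le\frac{4|be^{-2i\theta}|}{|a|}.
\end{equation}

The rotation $(U,\Psi)\mapsto(e^{2i\beta}U,e^{i\beta J}\Psi)$ preserves (P1)--(P3), so we need a quantity that detects it. Let $\mu=M_{11}=(M_r)_{11}$ and $\tilde\mu=M_{22}=(M_l)_{22}$. Then
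\[
2\mu\mu^*=1+(\Pi_r)_{11},\qquad 2\mu\tilde\mu/a=1+\Pi_{11},\qquad 2\tilde\mu\tilde\mu^*=1+(\Pi_l)_{11},
\]
and by (P3) each of these equals $2+O(|\zeta|^{-2})$ in its sector. Hence, for large $|\zeta|$, $\mu$ has no zeros in the closed first quadrant and $\tilde\mu$ has none in the closed second quadrant. For large $\rho$ we can therefore define
\[
\Omega_\rho=\exp\frac{2i}\pi\bigg[\int_0^{\pi/2}\!\arg\mu(\rho e^{is})\,\dd s-\int_{\pi/2}^{\pi}\!\arg\tilde\mu(\rho e^{is})\,\dd s
-\int_\rho^\infty\!\log\Big|\frac{\mu(is)\tilde\mu(is)}{a(is)\mu(s)\tilde\mu(-s)}\Big|\frac{\dd s}s\bigg].
\]
This does not depend on the choice of continuous branches of the arguments. The rotation multiplies $\Omega_\rho$ by $e^{2i\beta}$.

\begin{prop}\label{prop:det}
Every $G\in\mathcal G$ has an attached pair such that, on each $\Lambda_v$ and for all large $\rho$,
\begin{equation}\label{norm}
\Omega_\rho=\exp\Big(-\frac{2i}\pi\int_1^\rho\log|a(is)|\frac{\dd s}s\Big).
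\end{equation}
Its first component $\mathcal U(G)$ is unique, and $\mathcal U:\mathcal G\to\mathcal C_+^\infty$ is continuous. For $u\in L^2(0,R)$,
\begin{equation}\label{Theta}
\mathcal U(G[u])=e^{i\Theta(u)}U[u],\qquad \Theta(u):=-\frac2\pi\int_1^\infty\log|a(is)|\frac{\dd s}s .
\end{equation}
\end{prop}

\begin{proof}
\emph{Step 1 (Smooth data).} Let $u\in\mathcal C_c^\infty(0,R)$ and $U=U[u]$, and let $\Psi$ solve \eqref{lax} with $\Psi(0,0,\zeta)=I$. Then (P1) holds. We use the following standard facts of the IST \cite{APT,FT}. The function $U(t,\cdot)$ is of Schwartz class. For $\eta\ge0$, the columns $m,\tilde m$ of $M$ are the solutions of
\begin{equation}\label{cols}
m'=(\diag(0,2i\zeta)+Q)m,\qquad \tilde m'=(\diag(-2i\zeta,0)+Q)\tilde m
\end{equation}
with $m(-\infty)=e_1$ and $\tilde m(+\infty)=e_2$. Finally, $M=I+M_1/\zeta+O(|\zeta|^{-2})$ in the closed half-plane, with $Q=i[J,M_1]$.

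Since $(|m|^2)'=-4\eta|m_2|^2$ and $(|\tilde m|^2)'=4\eta|\tilde m_1|^2$, (P2) holds. The expansion of $M$ at $t=0$ and $x=0,R$ shows that $b^*$ and $be^{2i\zeta R}$ are $O(|\zeta|^{-2})$. Together with \eqref{jumps}, this gives the expansions in (P3) for each fixed $(t,x)$ with $t>0$.

Let $f=1+O(1/\zeta)$ be holomorphic and without zeros in the part $|\zeta|\ge\rho$ of the first, respectively second, closed quadrant. The real part of Cauchy's theorem for $\zeta^{-1}\log f$ gives, respectively,
\begin{equation}\label{contour}
\int_0^{\pi/2}\!\arg f(\rho e^{is})\,\dd s=\int_\rho^\infty\!\log\Big|\frac{f(is)}{f(s)}\Big|\frac{\dd s}s,\qquad
\int_{\pi/2}^{\pi}\!\arg f(\rho e^{is})\,\dd s=\int_\rho^\infty\!\log\Big|\frac{f(-s)}{f(is)}\Big|\frac{\dd s}s .
\end{equation}
Applying this to $\mu$ and $\tilde\mu$, we find $\Omega_\rho=\exp(\frac{2i}\pi\int_\rho^\infty\log|a(is)|\,\dd s/s)$. So the pair rotated with $\beta=\Theta(u)/2$ satisfies \eqref{norm}.

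\emph{Step 2 (Uniform estimates).} We keep $u$ smooth, let $G[u]$ vary in a compact set $\mathcal K$, and take $(t,x)\in\Lambda_v$. Constants depend only on $\mathcal K$ and $v$. By Lemma \ref{lem:a}(i) there is $\rho_0>2v$ such that $|a|\ge e^{-|\zeta|}$ on $\Sigma\cap\{|\zeta|\ge\rho_0\}$.

Let $\chi$ be a smooth function of $|\zeta|/\rho_0$, equal to $0$ for $|\zeta|\le\rho_0$ and to $1$ for $|\zeta|\ge2\rho_0$. Let $\chi_r+\chi_0+\chi_l=1$ be smooth functions of $\arg\zeta\in[0,\pi]$ supported in $\Sigma_r,\Sigma,\Sigma_l$. Define
\[
F=\chi\,(\chi_r\Pi_r+\chi_0\Pi+\chi_l\Pi_l)\quad\text{for }\eta\ge0,\qquad F(\bar\zeta)=F(\zeta)^\dagger .
\]
The entire functions $\Pi_r,\Pi_l$ have this symmetry, so $F$ is smooth on $\C$. Since $iQ$ is Hermitian, $F=J+iQ/\zeta+O(|\zeta|^{-2})$ in the whole plane. For $\eta\geq0$,
\[
\db F=(\db\chi)(\chi_r\Pi_r+\chi_0\Pi+\chi_l\Pi_l)+\chi(\db\chi_r)(\Pi_r-\Pi)+\chi(\db\chi_l)(\Pi_l-\Pi).
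\]
By \eqref{rel}, \eqref{decay} and Lemma \ref{lem:a}(iii), $M_r$ is locally uniformly bounded on $\{\xi>v\}$ and $M_l$ on $\{\xi<-v\}$. Hence the first term is bounded. By \eqref{jumps} and \eqref{decay}, the other two are $O(e^{|\zeta|-2\eta|\xi|/v})$, and $\eta|\xi|\ge|\zeta|^2/4$ on their supports. Thus $\|\db F\|\le Ce^{-|\zeta|}$. The Cauchy--Pompeiu formula gives
\begin{equation}\label{trace}
F(\zeta)=J+\frac1\pi\int\frac{\db F(s)}{\zeta-s}\,\dd^2s,\qquad iQ=\frac1\pi\int\db F\,\dd^2\zeta .
\end{equation}
With \eqref{jumps}, this proves (P3) with constants that are uniform on $\mathcal K$. In particular, the threshold for $\rho$ in \eqref{norm} is uniform.

The moments $F_k=\frac1\pi\int\zeta^k\,\db F\,\dd^2\zeta$ are uniformly bounded. From $\partial_xF=[-i\zeta J+Q,F]$ we get
\[
\partial_xF_k=-i[J,F_{k+1}]+[Q,F_k],\qquad F_0=iQ .
\]
By induction, all $x$-derivatives of $U$ are uniformly bounded, and by \eqref{NLS} so are all the other derivatives. Moreover $\|\Psi\|\le Ce^{|\Im\theta|}/|a|$ on $\C^+$. By Lemma \ref{lem:a}(iii), $\Psi$ is locally uniformly bounded in $(t,x,\zeta)$, and by \eqref{lax} so are its derivatives.

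\emph{Step 3 (Existence and uniqueness).} Let $u_n$ be smooth with $G[u_n]\to G$. By Step 2, a subsequence of the rotated pairs converges locally uniformly with all derivatives. Properties (P1)--(P3) pass to the limit. So does \eqref{norm}, by dominated convergence and Lemma \ref{lem:a}(i).

Let $(U,\Psi)$ and $(\hat U,\hat\Psi)$ both be attached to $G$ and satisfy \eqref{norm}. Fix $(t,x)$. The function $H=\hat\Psi\Psi^{-1}=\hat MM^{-1}$ is bounded by $2/|a|$ on $\C^+$, so it is constant by Lemma \ref{lem:a}(iv). As $\hat\Pi=H\Pi H^{-1}$, (P3) gives $H=e^{i\beta J}$ and $\hat U=e^{2i\beta}U$. Then \eqref{norm} forces $e^{2i\beta}=1$.

Hence $e^{i\Theta(u_n)}U[u_n]\to\mathcal U(G)$ for every smooth approximating sequence. A diagonal argument shows that $\mathcal U$ is continuous.

\emph{Step 4 (Data in $L^2$).} At $t=0$ we have $m=e^{i\zeta x}Te_1$, and \eqref{cols} reads
\begin{equation}\label{duh}
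m_1(x)=1+i\int_0^xum_2\,\dd y,\qquad m_2(x)=i\int_0^xe^{2i\zeta(x-y)}\bar um_1\,\dd y,\qquad a=m_1(R).
\end{equation}
Since $|m|\le1$, Young's inequality gives
\begin{equation}\label{L2}
|a(\zeta)-1|\le\|u\|_{L^2}^2/(2\eta).
\end{equation}
With Lemma \ref{lem:a}(i), this shows that $\Theta$ is finite and continuous on $L^2(0,R)$. Identity \eqref{Theta} now follows by density.
\end{proof}

\section{The limit of rapid oscillations}\label{sec:lim}

Fix $q\in\C$ and $\sigma\in\R$. When $\nu$ is real, the following assumption is that of \cite[Hypothesis 3.1]{Fe}, with the Fredholm alternative written out.

\begin{hyp}\label{hyp}
We have $\nu(x)=f_0(Y_x)$, where $Y$ is a stationary ergodic Markov process and $f_0$ is bounded, centered, and real or complex. For every bounded centered $f$ there is a bounded $g$ such that $g(Y_x)+\int_0^xf(Y_y)\,\dd y$ is a (c\`adl\`ag) martingale. The integrated covariances of $\Re\nu$ and $\Im\nu$ are finite, and
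\[
\alpha=\int_0^\infty c(r)\,\dd r,\qquad c(r)=\E[\nu(r)\bar\nu(0)],
\]
is real.
\end{hyp}

The last condition is automatic if $\nu$ is real, or if its real and imaginary parts are independent.

Let $X^\eps(x)=\int_0^xU_0^\eps$. Denote by $G^\eps,T^\eps,a^\eps$ the scattering objects of $U_0^\eps$, and let $U^\eps=U[U_0^\eps]$. The diffusion approximation theorem \cite[Theorem 6.1]{FGPS}, applied to the linear system solved by $(X^\eps,G^\eps)$, states that this pair converges in law, uniformly on $[0,R]$, to $(X,G)$, where
\begin{equation}\label{SDE}
X=qx+\sigma W,\qquad \dd G=Q[\circ\,\dd X]\,G=(Q[\dd X]-\lambda\,\dd x)\,G,\qquad G(0)=I .
\end{equation}
Here $W$ is a Brownian motion in $\C$ with $\E|W_1|^2=2\alpha$ and $\E W_1^2=2\int_0^\infty\E[\nu(r)\nu(0)]\,\dd r$. It is real if $\nu$ is real. Since $\mathcal G$ is closed, $G\in\mathcal G$. The matrix $T$ of $G$ solves $\dd T=(-i\zeta J\,\dd x+Q[\circ\,\dd X])T$, which is the limit system of \cite{Fe}.

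We need the behavior of this system for large $\zeta$. Let $\hat y$ be the point of $[0,R]$ nearest to $y$, and set
\[
M_0(y,\zeta)=T(y,\zeta)K(\zeta)e^{i\zeta yJ},\qquad D(y)=\diag\big(e^{-\lambda\hat y},e^{-\lambda(R-\hat y)}\big).
\]
Observe that
\begin{equation}\label{entries}
a=(M_0)_{11}(R,\zeta),\qquad b^*=(M_0)_{12}(0,\zeta),\qquad be^{2i\zeta R}=(M_0)_{21}(R,\zeta).
\end{equation}
The next lemma is proved in the Appendix.

\begin{lemma}\label{lem:W}
Let $\delta=1/40$. Almost surely, the following hold.
\begin{enumerate}
\item[(i)] There is $C$ such that $\|M_0(y,\zeta)-D(y)\|\le C(1+|\zeta|)^\delta\eta^{-1/2}$ for all $y\in\R$ and $\zeta\in\C^+$.
\item[(ii)] $G$ is $\frac25$-H\"older. If $B^0_\ell(x)=(G(x+\ell)G(x)^{-1})_{12}$, then
\[
\ell^{-1}\big\|B_\ell^0-i(X(\cdot+\ell)-X)\big\|_{L^1(\R)}\to0\qquad\text{as }\ell=2^{-k}\to0 .
\]
\end{enumerate}
\end{lemma}

In particular $a(is)$ tends to $e^{-\lambda R}$ as $s\to\infty$, whereas $a^\eps(is)$ tends to $1$. This discrepancy produces the divergent phase. We define
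\[
\Theta_*=-\frac2\pi\int_1^\infty\big(\log|a(is)|+\lambda R\big)\frac{\dd s}s,\qquad U=e^{-i\Theta_*}\,\mathcal U(G).
\]
Thus $U$ is a smooth solution of \eqref{NLS} for $t>0$, and it is a measurable function of $X$. For real noise its law depends only on $q$, $R$ and $\lambda$. Finally, let $j(\omega)=\sigma^2R\int_0^\infty e^{2i\omega r}c(r)\,\dd r$ for $\omega\in\C^+$, and set
\[
\gamma_\eps=\frac{4\lambda R}\pi\log\frac1\eps+\gamma_\nu,\qquad
\gamma_\nu=\frac2\pi\int_0^\infty\big(\Re j(ip)-\lambda R\,\mathbf 1_{p<1}\big)\frac{\dd p}p .
\]
The convergence of this integral is checked in the proof below.

\begin{teo}\label{main}
Assume Hypothesis \ref{hyp}.
\begin{enumerate}
\item[(a)] As $\eps\to0$, $(X^\eps,T^\eps,e^{i\gamma_\eps}U^\eps)$ converges in law to $(X,T,U)$ in
\[
\mathcal C^0([0,R])\times\mathcal C^0([0,R];\mathcal O)\times\mathcal C_+^\infty .
\]
\item[(b)] Let $\phi(t,x)=\frac\lambda\pi\int_0^R\log\frac{|x-y|}{2t}\,\dd y$. Almost surely,
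\[
e^{-2i\phi(t,\cdot)}U(t,\cdot)\to(q+\sigma\dot W)\mathbf 1_{[0,R]}\qquad\text{in }\mathcal D'(\R)\text{ as }t\downarrow0 .
\]
\item[(c)] Almost surely, for every $\xi_0\in\R$, the function $a$ has finitely many zeros on $\xi_0+i(0,\infty)$, and there is a multisoliton $V_{\xi_0}$ with exactly these eigenvalues such that
\[
U(t,x)-V_{\xi_0}(t,x)\to0\qquad\text{as }t\to\infty,\ x/t\to2\xi_0 .
\]
Here $V_{\xi_0}=0$ if there is no such zero.
\item[(d)] If $\lambda>0$, then $(X^\eps,U^\eps)$ has no limit in law. If moreover $q$ and $\nu$ are real, then $U^\eps$ itself has no limit in law, even in the sense of distributions.
\end{enumerate}
\end{teo}

Parts (b) and (c) are proved in Sections \ref{sec:short} and \ref{sec:long}.

\begin{proof}[Proof of Theorem \ref{main}(a) and (d)]
By \eqref{Theta}, $e^{i\gamma_\eps}U^\eps=e^{-i(\Theta(U_0^\eps)-\gamma_\eps)}\mathcal U(G^\eps)$. Both $T$ and $\mathcal U$ are continuous functions of $G$. So for (a) it is enough to show that $\Theta(U_0^\eps)-\gamma_\eps\to\Theta_*$ in law, jointly with $(X^\eps,G^\eps)$.

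We use \eqref{duh} with $u=U_0^\eps$, $\zeta\in\Sigma$ and $|\zeta|\ge1$. It gives the deterministic bounds
\begin{equation}\label{triv}
|m|\le1,\qquad|m_2|\le C/(\eps\eta),\qquad|m'|\le C/\eps .
\end{equation}

\emph{Step 1 (The range $|\zeta|\le\eps^{-2}$).} We use correctors, as in the perturbed test function method \cite{FGPS}. For $f,g$ as in Hypothesis \ref{hyp}, write $f^\eps(y)=f(Y_{y/\eps^2})$, and similarly $g^\eps$. Then $\mathcal M=\eps g^\eps+\eps^{-1}\int_0^\cdot f^\eps$ is a martingale, and for an adapted Lipschitz process $p$,
\begin{equation}\label{ibp}
\frac1\eps\int_0^xf^\eps p\,\dd y=\int_0^xp\,\dd\mathcal M-\eps\big[g^\eps p\big]_0^x+\eps\int_0^xg^\eps p'\,\dd y .
\end{equation}
The increment of $\mathcal M$ over $[k\eps^2,(k+1)\eps^2]$ is at most $C\eps$. Suppose that $|p|\le p_k$ on this interval, where $p_k$ is measurable with respect to the past of $k\eps^2$. Then
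\[
\E\Big|\int_0^xp\,\dd\mathcal M\Big|^2\le C\eps^2\sum_{0\le k\eps^2<x}\E p_k^2 .
\]

First take $f=\bar f_0$, $p=e^{2i\zeta(x-y)}m_1$ and $p_k=Ce^{-2\eta(x-k\eps^2)}$. By \eqref{triv}, the last two terms of \eqref{ibp} are $O(\eps+\eta^{-1})$. We obtain $\E|m_2(x)|^2\le C/\eta$.

Next take $f=f_0$ with corrector $g_0$, $p=e^{\lambda y}m_2$ and $p_k=C(|m_2(k\eps^2)|+\eps)$. Here $p'=e^{\lambda y}((\lambda+2i\zeta)m_2+i\bar um_1)$. Therefore
\[
e^{\lambda R}a^\eps-1=\int_0^Re^{\lambda y}(\lambda m_1+ium_2)\,\dd y
=\sigma^2\int_0^R(\alpha-g_0^\eps\bar f_0^\eps)\,e^{\lambda y}m_1\,\dd y+O(\eta^{-1/2}+\eps\eta^{1/2}),
\]
where the error is measured in $L^2(\mathbb P)$.

The martingale property gives $\E[g_0(Y_0)\bar\nu(0)]=\E[g_0(Y_s)\bar\nu(0)]+\int_0^sc$. Averaging in $s$ and using ergodicity, we see that $\alpha-g_0\bar f_0$ is centered. A third use of \eqref{ibp}, with this function and $p=e^{\lambda y}m_1$, shows that the last integral is $O(\eps)$ in $L^2(\mathbb P)$. Hence
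\begin{equation}\label{low}
\E|a^\eps(\zeta)-e^{-\lambda R}|\le C\big(|\zeta|^{-1/2}+|\eps^2\zeta|^{1/2}\big).
\end{equation}

\emph{Step 2 (The scale $\eps^{-2}$).} Let $\zeta=\omega/\eps^2$ with $\omega\in\Sigma\setminus\{0\}$ fixed. Now $|m_2|\le C\eps$ and $|m_1'|\le C$. Thus $m_2=im_1z+O(\eps^3)$, where $z(x)=\int_0^xe^{2i\zeta(x-y)}\bar u\,\dd y=O(\eps)$. It follows that $m_1'=-uz\,m_1+O(\eps^2)$, and so $a^\eps=\exp(-\int_0^Ruz)+O(\eps^2)$. By the ergodic theorem,
\[
\int_0^Ruz\,\dd x=\sigma^2\eps^2\iint_{s,r>0,\ s+r<R/\eps^2}e^{2i\omega r}\nu(s+r)\bar\nu(s)\,\dd r\,\dd s+O(\eps)\ \longrightarrow\ j(\omega).
\]
Hence $a^\eps(\omega/\eps^2)\to e^{-j(\omega)}$ in $L^1(\mathbb P)$.

By \eqref{L2} we also have $|a^\eps(\zeta)-1|\le C/|\eps^2\zeta|$. Letting $\eps\to0$ in this bound and in \eqref{low}, we get
\[
|e^{-j(\omega)}-1|\le C|\omega|^{-1},\qquad |e^{-j(\omega)}-e^{-\lambda R}|\le C|\omega|^{1/2}.
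\]
Therefore $\Re j$ is bounded on $\Sigma$, $\gamma_\nu$ is finite, and
\begin{equation}\label{gam}
\gamma_\eps=\frac2\pi\int_1^\infty\Re j(i\eps^2s)\frac{\dd s}s+o(1).
\end{equation}

\emph{Step 3 (Summation over the scales).} Put $\Delta^\eps(\zeta)=a^\eps(\zeta)-e^{-j(\eps^2\zeta)}$ and $\omega=\eps^2\zeta$. We have shown that
\[
\E|\Delta^\eps|\le C|\zeta|^{-1/2}+C\min(|\omega|^{1/2},|\omega|^{-1}),
\]
and that $\E|\Delta^\eps|\to0$ for fixed $\omega$. Apply dominated convergence in the variable $\omega$ to $(\E|\Delta^\eps|-C|\zeta|^{-1/2})_+$. For $L\ge2$ this gives
\[
\limsup_{\eps\to0}\E\,\mathcal E_L^\eps\le CL^{-1/2},\qquad
\mathcal E_L^\eps:=\int_{\Sigma\cap\{|\zeta|>L/2\}}|\Delta^\eps|\,\frac{\dd^2\zeta}{|\zeta|^2}.
\]
The discs $|\zeta-is|\le s/2$ lie in $\Sigma$. By the mean value inequality, both $\sup_{s\ge L}|\Delta^\eps(is)|$ and $\int_L^\infty|\Delta^\eps(is)|\,\dd s/s$ are at most $C\mathcal E_L^\eps$. When $\mathcal E_L^\eps$ is below a fixed small constant we can therefore take logarithms, and \eqref{gam} gives
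\[
\Theta(U_0^\eps)-\gamma_\eps=-\frac2\pi\int_1^L\big(\log|a^\eps(is)|+\lambda R\big)\frac{\dd s}s+O(\mathcal E_L^\eps)+o(1).
\]
The first term is a continuous function of $G^\eps$, and its value at $G$ tends to $\Theta_*$ almost surely as $L\to\infty$. Letting $\eps\to0$ and then $L\to\infty$ proves (a).

\emph{Step 4 (Proof of (d)).} Let $\lambda>0$. For every $\beta$ there is a sequence $\eps\to0$ with $e^{-i\gamma_\eps}=e^{i\beta}$, and along it $(X^\eps,U^\eps)\to(X,e^{i\beta}U)$ in law. The initial value in (b) is a measurable function of the solution. For $e^{i\beta}U$ it equals $e^{i\beta}X'$, and $X'\ne0$ almost surely. So the limits for $\beta=0$ and $\beta=\pi/2$ have different laws.

For real data, $U$ has a real initial value and $iU$ has an imaginary one, so these two already have different laws. A law on $\mathcal C_+^\infty$ is determined by the pairings with test functions, which gives the last assertion.
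\end{proof}

If a random phase is allowed, no structure is needed on a real noise.

\begin{prop}\label{prop:free}
Let $U_0^\eps$ be arbitrary real random elements of $L^2(0,R)$, and let $(X,G)$ be as in \eqref{SDE} with $X$ real. Then $T^\eps\to T$ in law in $\mathcal C^0([0,R];\mathcal O)$ if and only if $X^\eps\to X$ in law in $\mathcal C^0([0,R])$. In that case $e^{i\Theta(U_0^\eps)}U^\eps\to e^{i\Theta_*}U$ in law in $\mathcal C_+^\infty$, jointly with $T^\eps$.
\end{prop}

\begin{proof}
For real data, $G=\exp Q[X]$. By path lifting, $X\mapsto G$ is a homeomorphism from the real paths starting at $0$ onto a closed subset of $\mathcal G$. It remains to use $G=T(\cdot,0)$, the continuity of $G\mapsto T$, and Proposition \ref{prop:det}.
\end{proof}

\begin{oss}
For the Korteweg--de Vries equation, the second example of \cite{Fe}, known results give the corresponding conclusions with no correction. In terms of the quasi-derivative $p=\varphi'+X\varphi$ of \cite{SS}, the spectral problem becomes $\varphi'=p-X\varphi$, $p'=Xp-(\zeta^2+X^2)\varphi$. This system depends continuously on $X$. Moreover $\|X'\|_{H^{-1}}\le C\|X\|_\infty$. So $X^\eps\to X$ implies the convergence of the Jost functions and, by well-posedness in $H^{-1}(\R)$ \cite{KV}, that of the solutions.
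\end{oss}

\section{The initial condition of the limit}\label{sec:short}

Fix a sample for which Lemma \ref{lem:W} holds, and fix $L>R$. In this section $|x|\le L$, $t$ is small, and constants do not depend on $(t,x)$. Let $(U,\Psi)$ be the pair of Proposition \ref{prop:det}, rotated with $\beta=-\Theta_*/2$. By \eqref{norm},
\begin{equation}\label{Om}
\Omega_\rho=\exp\Big(\frac{2i\lambda R}\pi\log\rho+o(1)\Big)\qquad\text{as }\rho\to\infty .
\end{equation}
By Lemma \ref{lem:W}(i) and \eqref{entries},
\begin{equation}\label{lower}
|a(\zeta)|\ge c>0\qquad\text{if $\eta$ is large and }\eta\ge|\xi|^{1/4}.
\end{equation}

We first compare $\Psi$ with the initial matrix $T$. For $\zeta$ near $\xi$, the comparison is made at the point $x-2t\xi$, from which waves of velocity $2\xi$ reach $x$ at time $t$.

\begin{prop}\label{prop:short}
We have $|U(t,x)|\le C/t$ and
\[
\Psi(t,x,0)=\pm e^{i\phi(t,x)J}G(x)+O(t^{1/5}),
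\]
with a sign that does not depend on $x$.
\end{prop}

\begin{proof}
\emph{Step 1 (Local models).} For $\eta\ge0$ define, with the principal logarithm,
\[
h(\zeta)=\frac\lambda\pi\int_0^R\log\Big(\zeta-\frac{x-y}{2t}\Big)\dd y,\qquad N_+=M\diag(e^{-ih},e^{\lambda R+ih}).
\]
Then $0\le\Im h\le\lambda R$, so $N_+$ is bounded. Also $\Re h(0)=\phi(t,x)$. The function $z\mapsto\int_0^R\log(z+y)\,\dd y$ has derivative $\log(1+R/z)$, so it is $\frac12$-H\"older on $\overline{\C^+}$. Hence $|h(\zeta)-h(\zeta')|\le C(t|\zeta-\zeta'|)^{1/2}$.

Let $\kappa=t^{-1/2}$, $n=\lceil3L\kappa\rceil$, $\xi_k=k\kappa$, $y_k=x-2t\xi_k$ and $\theta_k=\theta+y_k\zeta$. Then
\[
\Im h(\xi_k)=\lambda\hat y_k,\qquad \Im\theta_k=2t\eta(\xi-\xi_k).
\]
Define
\begin{gather*}
N_k=\Psi\,T(y_k,\zeta)^{-1}e^{-i(\theta_k+\Re h(\xi_k))J}\quad(|k|<n),\\
N_n=M_re^{-ihJ}\quad(\xi>L/t),\qquad N_{-n}=M_le^{-i(h-i\lambda R)J}\quad(\xi<-L/t).
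\end{gather*}
In the last two formulas, $h$ and $h-i\lambda R$ are real on the respective half-axes and are continued by reflection. All the $N_k$ are holomorphic and $\sharp$-invariant.

We claim that
\begin{equation}\label{close}
\|N_k-N_+\|\le C(|\zeta|+1/t)^\delta\,\eta^{-1/2}/|a|\qquad(\eta>0).
\end{equation}
For $k=\pm n$ this holds in the whole domain of $N_k$. For $|k|<n$ it holds when $|\zeta-\xi_k|\le C_0\kappa$, for any fixed $C_0$.

The case $k=\pm n$ follows from \eqref{rel}, \eqref{entries} and Lemma \ref{lem:W}(i), because $|e^{2i\theta}|\le1$ for $\xi>L/t$ and $|e^{-2i(\theta+\zeta R)}|\le1$ for $\xi<-L/t$. For $|k|<n$ we have
\[
N_k=M\,e^{i\theta_kJ}M_0(y_k,\zeta)^{-1}e^{-i\theta_kJ}\,e^{-i\Re h(\xi_k)J},
\]
with $\Im\theta_k$ bounded and $\|M_0^{-1}\|\le\sqrt2/|a|$. Replacing $M_0$ by $D(y_k)$ therefore produces an error of the size allowed in \eqref{close}. What remains is $M\diag(e^{-ih(\xi_k)},e^{\lambda R+ih(\xi_k)})$, which differs from $N_+$ by $O(t^{1/4})=O(\eta^{-1/2})$. This proves \eqref{close}.

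Lemma \ref{lem:a}(ii) and \eqref{lower} now have two consequences. First, for any fixed $C_1$,
\begin{equation}\label{neigh}
\|N_k-N_{k+1}\|\le Ct^{1/4-\delta}\qquad\text{for }|\zeta-\xi_k|\le C_1\kappa,\quad-n\le k<n .
\end{equation}
Second, $N_{\pm n}$ is bounded on $\{\pm\xi\ge2L/t\}$. Indeed $\|N_{\pm n}\|\le C/|a|$ for $\eta>0$. We use the lemma with $r=|\xi|/4$ where $|\eta|\le|\xi|/4$, and \eqref{lower} elsewhere.

\emph{Step 2 (The bound on $U$).} Construct $F$ as in the proof of Proposition \ref{prop:det}, with $\rho_0=8L/t$. By (P3) and Stokes' theorem, the second formula in \eqref{trace} still holds. On the support of $\db\chi$, the functions $\Pi_r=N_nJN_n^{-1}$, $\Pi_l=N_{-n}JN_{-n}^{-1}$ and $\Pi$ are bounded in their sectors. Using also \eqref{jumps}, \eqref{decay} and \eqref{lower}, we find
\[
\|\db F\|\le Ct\big(\mathbf 1_{|\zeta|\le2\rho_0}+e^{-t|\zeta|^2/2}\big).
\]
Hence $|U|\le C/t$.

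\emph{Step 3 (Gluing).} Let $(\omega_k)_{|k|\le n}$ be a smooth partition of unity on $\R$ with $|\omega_k'|\le C/\kappa$. We take $\omega_k$ supported in $|\xi-\xi_k|<\kappa$ for $|k|<n$, and $\omega_{\pm n}$ supported in $\pm\xi>\xi_n-\kappa$. Let $w(\xi)=\kappa(1+t^2\xi^2)^{1/2}$. Let $\tau\in[0,1]$ be a smooth function of $\eta/w(\xi)$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Set
\[
N=\tau\sum_k\omega_k(\xi)N_k+(1-\tau)N_+\quad\text{for }\eta\ge0,
\]
and extend $N$ by $N=N^\sharp$. It is smooth and bounded on $\C$.

We have $|\nabla\tau|\le C/w$ and $|\xi|+1/t\le Cw^2$. Also $w\le C\kappa$ on the supports of the $\omega_k'$. So \eqref{lower}, \eqref{close} and \eqref{neigh} give
\[
\|\db N\|\le Cw^{-3/2+2\delta}\,\mathbf 1_{|\eta|\le2w}.
\]
In particular $\db N\in L^{3/2}\cap L^3$, and its Cauchy transform is continuous and vanishes at infinity. By Liouville's theorem, $N$ is this transform plus a constant $N_\infty$. Therefore
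\begin{equation}\label{N0}
\|N(0)-N_\infty\|\le C\kappa^{-1/2+2\delta}+C\int_{|\xi|>\kappa}w^{-1/2+2\delta}\frac{\dd\xi}{|\xi|}\le Ct^{1/4-\delta}\log\frac1t\le Ct^{1/5}.
\end{equation}

\emph{Step 4 (The constant).} Far along the positive axis, $N=N_n\in SU(2)$ and $NJN^{-1}=\Pi_r\to J$. Thus $N_\infty=e^{i\beta J}$ for some real $\beta$.

The matrices $N_n$ and $N_+$ have the same first column, while $N_{-n}$ and $N_+$ have the same second column. So $\mu e^{-ih}\to e^{i\beta}$ at infinity in the first quadrant, and $\tilde\mu e^{\lambda R+ih}\to e^{-i\beta}$ in the second. Since $\Re h=\frac{\lambda R}\pi\log|\zeta|+o(1)$, the definition of $\Omega_\rho$ gives
\[
\Omega_\rho=\exp\Big(2i\beta+\frac{2i\lambda R}\pi\log\rho+o(1)\Big).
\]
Comparison with \eqref{Om} shows that $N_\infty=\pm I$. Finally, $N(0)=N_0(0)=\Psi(t,x,0)G(x)^{-1}e^{-i\phi J}$, so \eqref{N0} is the required estimate. The sign is constant in $x$ by continuity.
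\end{proof}

The potential is not a continuous function of $\Psi(t,\cdot,0)$ in the uniform topology. To recover it we use a dyadic argument of the kind familiar from rough path theory.

\begin{proof}[Proof of Theorem \ref{main}(b)]
For small dyadic $\ell$ and $x\in I_\ell=[-L,L-\ell]$, write
\[
\Psi(t,x+\ell,0)\Psi(t,x,0)^{-1}=\begin{pmatrix}A_\ell(x)&B_\ell(x)\\-\bar B_\ell(x)&\bar A_\ell(x)\end{pmatrix}.
\]
If a superscript $+$ denotes evaluation at $x+\ell$, then
\begin{equation}\label{chen}
A_{2\ell}=A_\ell^+A_\ell-B_\ell^+\bar B_\ell,\qquad B_{2\ell}=A_\ell^+B_\ell+B_\ell^+\bar A_\ell .
\end{equation}
Proposition \ref{prop:short} and Lemma \ref{lem:W}(ii) give $|A_\ell-1|\le C(\ell/t)^2$ and
\begin{equation}\label{Bsup}
B_\ell=e^{i(\phi+\phi^+)}B_\ell^0+O(t^{1/5}),\qquad|B_\ell|\le C\min(\ell^{2/5}+t^{1/5},\ \ell/t).
\end{equation}

\emph{Step 1 (Integral bounds).} Let $m$ be the first column of $M(t,\cdot,i/\ell)$. It solves \eqref{cols}. By (P2) and \eqref{lower}, $c\le|a(i/\ell)|\le|m|\le1$. Integrating $(|m|^2)'=-4|m_2|^2/\ell$ gives $\|m_2\|_{L^2}^2\le\ell/4$.

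We apply Duhamel's formula to \eqref{cols}, treating the diagonal term as a source. Its second component yields
\[
|B_\ell|\,|m_1|\le|m_2|+|m_2^+|+\frac2\ell\int_x^{x+\ell}|m_2| .
\]
Since $c|B_\ell|\le|B_\ell||m_1|+|m_2|$, this and \eqref{Bsup} give $\|B_\ell\|_{L^2(I_\ell)}^2\le C\ell\min(1,\ell/t^2)$.

Set $d_\ell=\ell^{-1}\|A_\ell-1\|_{L^1(I_\ell)}$. By \eqref{chen}, $d_{2\ell}\le d_\ell+C\min(1,\ell/t^2)$. Also $d_\ell\to0$ as $\ell\to0$. Thus $d_\ell\le C\log(1/t)$ for all small dyadic $\ell$.

\emph{Step 2 (Passing from small to larger scales).} Let $\varphi\in\mathcal C_c^\infty(-L/2,L/2)$ and $\varphi_t=e^{-2i\phi(t,\cdot)}\varphi$. The function $\partial_x\phi=\frac\lambda\pi\log|x/(x-R)|$ is locally integrable and independent of $t$, so $\|\varphi_t'\|_{L^1}\le C$.

Put $\mathcal I_\ell=\ell^{-1}\int\varphi_tB_\ell\,\dd x$. As $U(t,\cdot)$ is smooth, $\mathcal I_\ell\to i\int\varphi_tU\,\dd x$ when $\ell\to0$. Moreover
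\[
\mathcal I_{2\ell}-\mathcal I_\ell=\frac1{2\ell}\int\varphi_t\,(B_{2\ell}-B_\ell-B_\ell^+)\,\dd x+\frac1{2\ell}\int\big(\varphi_t(\cdot-\ell)-\varphi_t\big)B_\ell\,\dd x .
\]
By \eqref{chen}, this is at most $C(1+d_\ell)\sup|B_\ell|$ in modulus. Choose a dyadic $\ell_0$ with $t^{1/10}\le\ell_0<2t^{1/10}$. Summing over $\ell<\ell_0$ with \eqref{Bsup}, we obtain
\[
\Big|\mathcal I_{\ell_0}-i\int\varphi_tU\,\dd x\Big|\le Ct^{1/25}\log^2(1/t).
\]
On the other hand, \eqref{Bsup} and $\|\phi^+-\phi\|_{L^1(I_\ell)}\le C\ell$ give
\[
\mathcal I_{\ell_0}=\ell_0^{-1}\int\varphi B^0_{\ell_0}\,\dd x+O(t^{1/25}).
\]
By Lemma \ref{lem:W}(ii), this tends to $i\langle X',\varphi\rangle$ as $t\to0$. Since $L$ is arbitrary, (b) follows.
\end{proof}

\section{The solitons of the limit}\label{sec:long}

We recall the construction of multisolitons by dressing \cite{FT,TU}. Let $\zeta_1,\dots,\zeta_p\in\C^+$, with repetitions allowed. Let $K_0(\zeta)$ be holomorphic near these points, with nonvanishing first row, and suppose that $\det K_0$ has exactly these zeros. There is a unique product $B(t,x,\zeta)$ of factors
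\[
I+\frac{\bar\zeta_k-\zeta_k}{\zeta-\bar\zeta_k}P_k(t,x),\qquad k=1,\dots,p,
\]
with rank one orthogonal projections $P_k$, such that $K_0e^{-i\theta J}B^{-1}$ is holomorphic near the $\zeta_k$. One removes the zeros one at a time, projecting onto the kernel at each step. The expansion $BJB^{-1}=J+iQ[V]/\zeta+O(\zeta^{-2})$ defines a solution $V$ of \eqref{NLS}, called a \emph{multisoliton with eigenvalues $\zeta_1,\dots,\zeta_p$}. Its constant phase rotations are of the same form. For $p=1$ and $\zeta_1=\xi+i\eta$, one has $|V|=2\eta\operatorname{sech}(2\eta(x-2\xi t-x_0))$.

\begin{proof}[Proof of Theorem \ref{main}(c)]
The argument is deterministic and applies to $\mathcal U(G)$ for any $G\in\mathcal G$. We may ignore the constant factor $e^{-i\Theta_*}$.

Since $a$ is entire, Lemma \ref{lem:a}(i) shows that it has finitely many zeros $\zeta_k$ on $\xi_0+i(0,\infty)$. Put $a_0=\prod_k(\zeta-\zeta_k)/(\zeta-\bar\zeta_k)$. We split the canonical factorization of $a$ as $a=a_la_0a_r$. The factor $a_r$ contains the zeros with $\xi>\xi_0$, and its boundary modulus is $|a|$ on $(\xi_0,\infty)$ and $1$ elsewhere. Then $|a_l|,|a_r|\le1$ on $\C^+$. The function $a_l$ has no zeros for $\xi>\xi_0$ and extends across $(\xi_0,\infty)$ with modulus one there. The symmetric statement holds for $a_r$.

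Let $\Delta=\diag(a_l,a_r)$, and let $B$ and $V$ be given by dressing with $K_0=K\Delta^{-1}$. The function
\[
H=M\Delta^{-1}B^{-1}=\Psi K_0e^{-i\theta J}B^{-1}
\]
has determinant one and satisfies $\|H\|\le\sqrt2/|a|$ on $\C^+$. It is holomorphic in $\C^+$ away from the zeros of $a_la_r$.

\emph{Step 1 (Limit points).} Take $t_n\to\infty$ and $x_n/t_n\to2\xi_0$. For large $n$ these points lie in a set $\Lambda_v$ that depends only on $\xi_0$. Along a subsequence, $U$ and the $P_k$ converge, and $M$ converges locally uniformly in $\C^+$. By \eqref{rel}, \eqref{decay} and Lemma \ref{lem:a}(iii), we may also assume that $M_r$ converges locally uniformly on $\{\xi>\xi_0\}$ and $M_l$ on $\{\xi<\xi_0\}$. We keep the same letters for the limits.

By the maximum principle, the limit $H$ is holomorphic near $\xi_0+i(0,\infty)$. By \eqref{decay}, the off-diagonal entries in \eqref{rel} tend to zero in the respective quadrants. So in $\C^+$
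\[
H=M_r\diag(1/a_l,\,a_la_0)B^{-1}\quad(\xi>\xi_0),\qquad
H=M_l\diag(a_0a_r,\,1/a_r)B^{-1}\quad(\xi<\xi_0).
\]
Hence $H$ is holomorphic in all of $\C^+$, and it is continuous and $SU(2)$-valued on $\R\setminus\{\xi_0\}$. By reflection it extends to $\C\setminus\{\xi_0\}$. The bound $\sqrt2/|a|$ allows at most a pole at $\xi_0$, and boundedness on the real axis excludes a pole. By Lemma \ref{lem:a}(iv), $H$ is constant.

The expansion (P3) is uniform on $\Lambda_v$, so it holds for the limit $\Pi=HBJB^{-1}H^{-1}$. It follows that $H=e^{i\beta J}$ for some real $\beta$, and that along the subsequence
\[
U(t_n,x_n)-e^{2i\beta}V(t_n,x_n)\to0 .
\]

\emph{Step 2 (The phase).} Fix a large $\rho$, depending only on $G$ and $\xi_0$. Identity \eqref{norm} passes to the limit, where $\mu=e^{i\beta}B_{11}a_l$ and $\tilde\mu=e^{-i\beta}B_{22}a_r$. By \eqref{contour}, the factors $B_{11}$ and $B_{22}$ contribute nothing to $\Omega_\rho$. So \eqref{norm} expresses $e^{2i\beta}$ in terms of $a$, $a_l$, $a_r$ and $\rho$ alone. In particular, $e^{2i\beta}$ is the same for all sequences, and (c) holds with $V_{\xi_0}=e^{2i\beta}V$.
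\end{proof}

\section{Concluding comments}

The SDE of \cite{Fe} determines the limit of the whole solution, including the radiation and the positions and phases of the solitons. The finer statistics of $\nu$ survive only in the constant $\gamma_\nu$. No genericity of the spectrum is needed: multiple eigenvalues, equal velocities and real zeros of $a$ are all allowed.

The two phases in Theorem \ref{main} have a common heuristic explanation, which is not used in the proofs. Let $U^\eps_{\rm lin}$ be the linear evolution of the noise. For $\eps^2\ll s\ll1$, its mean intensity near the box is about $\lambda R/(\pi s)$. The cubic term rotates the solution by the angle $-2\int_0^t\E|U_{\rm lin}^\eps(s,x)|^2\,\dd s$, and for real noise a formal computation gives $2\phi(t,x)-\gamma_\eps$ for this angle.

We do not obtain a rate of convergence, and in (c) the limit $t\to\infty$ is taken after $\eps\to0$. The limit is characterized by Proposition \ref{prop:det}; we do not claim uniqueness among all smooth solutions satisfying (b). The compact support of the noise is used throughout.

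\section*{Appendix: Proofs of the technical lemmas}

\begin{proof}[Proof of Lemma \ref{lem:a}]
(i) For large $|\zeta|$, divide $[0,R]$ into $O(|\zeta|)$ intervals of a common length $\ell$ with $\frac12\le\ell|\zeta|\le1$. Let $\varpi$ be the common modulus of continuity of the paths in $\mathcal K$ at scale $\ell$. By \eqref{gauge},
\[
e^{i\zeta\ell}\,T(x+\ell,\zeta)T(x,\zeta)^{-1}=\diag(1,e^{2i\zeta\ell})+O(\varpi),\qquad|e^{2i\zeta\ell}|\le e^{-c}.
\]
For small $\varpi$, such a matrix preserves the cone $|v_2|\le|v_1|$, and on this cone it multiplies $v_1$ by $1+O(\varpi)$. Starting from $e_1$, we get $\log|a|=O(|\zeta|\varpi)=o(|\zeta|)$.

In particular $a\not\equiv0$. If $G_n\to G$, Hurwitz's theorem allows us to write $a_n$, near $i[1,L]$, as a monic polynomial with convergent roots times a function converging to one without zeros. The continuity of the integral follows, because $z\mapsto\log|is-z|$ is continuous with values in $L^1((1,L),\dd s)$.

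(ii) and (iii) Since $|a|\le1$, the Poisson inequality in the half-plane above height $\eta>0$ gives
\[
\int_{|\xi-\xi_0|<2r}\log\frac1{|a(\xi+i\eta)|}\,\dd\xi\le4\pi r\log\frac1{|a(\xi_0+i(\eta+2r))|}.
\]
We integrate this over $0<\eta<2r$. The function $\log\|Z\|$ is subharmonic and even in $\eta$. The mean value inequality on discs of radius $r$ then gives (ii). Taking $\xi_0=0$ and $r$ large, and using (i), we see that $\log(1/|a|)$ is bounded in $L^1$ of each bounded subset of $\C^+$, uniformly on $\mathcal K$. The mean value inequality then gives (iii).

(iv) As $a$ is analytic across $\R$, its singular inner factor is $e^{i\tau\zeta}$ with $\tau\ge0$, and $\tau=0$ by (i). The entries of $aH$ are bounded and divisible by the Blaschke factor of $a$. Each entry of $H$ is therefore the quotient of a bounded function by an outer function, and it is bounded by $1$ on $\R$. By Smirnov's maximum principle \cite[Chapter II]{Ga}, it is bounded on $\C^+$. By symmetry $H$ is bounded on $\C$, hence constant.
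\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:W}]
We denote by $\|\cdot\|_p$ the norm of $L^p(\mathbb P)$, $p\ge2$.

(ii) Fix $x$, and let $(A^0,B^0)$ be the first row of $G(y)G(x)^{-1}$ for $y\ge x$. On $[0,R]$ it solves
\[
\dd A^0=-\lambda A^0\,\dd y-i\bar B^0\,\dd X,\qquad\dd B^0=-\lambda B^0\,\dd y+i\bar A^0\,\dd X,
\]
and it is constant outside. At $y=x+\ell$, the Burkholder--Davis--Gundy inequality gives successively
\[
\|B^0\|_p\le C_p\ell^{1/2},\qquad\|A^0-1\|_p\le C_p\ell,\qquad\|B^0-i(X(y)-X(x))\|_p\le C_p\ell^{3/2}.
\]
The first two bounds and Kolmogorov's criterion give the H\"older continuity. By the third, the quantity in (ii) has expectation $O(\ell^{1/2})$, which is summable over dyadic $\ell$.

(i) The columns of $M_0$ have norm at most $1$, by continuity from smooth data. So we may assume $\eta\ge1$. On $[0,R]$, the first column $m$ solves
\[
\dd m_1=-\lambda m_1\,\dd y+im_2\,\dd X,\qquad\dd m_2=(2i\zeta-\lambda)m_2\,\dd y+im_1\,\dd\bar X,\qquad m(0)=e_1 .
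\]
Duhamel's formula and the Burkholder--Davis--Gundy inequality give $\|m_2(y)\|_p\le C_p\eta^{-1/2}$, and then $\|m_1(y)-e^{-\lambda y}\|_p\le C_p\eta^{-1/2}$. Both bounds are uniform in $y$ and $\xi$.

In the region $y\in[0,R]$, $\eta\ge1$, $2^k\le|\zeta|\le2^{k+1}$, take a net of mesh $2^{-4k}$ with $O(2^{14k})$ points. By Markov's inequality with large $p$ and the Borel--Cantelli lemma, almost surely
\[
|m-e^{-\lambda y}e_1|\le C2^{k\delta}\eta^{-1/2}
\]
on all these nets. Now $m$ is uniformly Lipschitz in $\zeta$, by Cauchy's estimate. Also $G^{-1}m$ is $2|\zeta|$-Lipschitz in $y$, and $G$ is $\frac25$-H\"older. Passing to the nearest point of the net therefore changes $m$ by $O(2^{-k})$, and the estimate holds everywhere in the region.

For $y<0$ we have $m=e_1$. For $y>R$, $m_1$ is constant and $|m_2|$ decreases. This proves the bound for the first column.

The second column is $e^{i\zeta(R-y)}T(y,\zeta)T(R,\zeta)^{-1}e_2$. Exchange its two components and put $s=R-y$. By time reversal of Stratonovich flows \cite{Ku}, the result solves the same system as $m$, driven by $\overline{X(R-s)-X(R)}$. The same bound therefore applies.
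\end{proof}

\end{document}
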